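\documentclass[12pt, a4paper, reqno]{amsart}

\usepackage{amssymb, amsthm, enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\zh{\hat{\mathbb{Z}}}
\def\cc{\mathfrak{c}}
\def\pp{\mathfrak{p}}
\def\dist{\operatorname{dist}}

\newcommand{\newf}[3]{{#1}:{#2}\longrightarrow {#3}}

\begin{document}

\title[Multiple Birkhoff Recurrence on Cantor Cubes]{Failure of the Multiple Birkhoff Recurrence Theorem on Cantor Cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Furstenberg and Weiss proved that commuting continuous maps of a compact metric space have a multiply recurrent point, and Hart and van Mill asked whether the same is true on the Cantor cube $2^{\cc}$. In this paper, we give a negative answer in ZFC. We construct a minimal homeomorphism $T$ of $2^{\cc}$ such that, for any two distinct non-zero integers $a$ and $b$, no point is multiply recurrent for $T^a$ and $T^b$. The example is a fibered product of continuum many open extensions of the profinite completion of $\Z$. We also prove that the validity of the recurrence theorem on $2^{\omega_1}$ is independent of ZFC together with the negation of the continuum hypothesis.
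\end{abstract}
\maketitle

\section{Introduction}\label{introduction}

In 1978, in order to give a dynamical proof of van der Waerden's theorem, Furstenberg and Weiss extended the recurrence theorem of Birkhoff \cite{birkhoff} to several maps \cite{furstenberg-weiss}. They showed that, given finitely many commuting continuous maps of a compact metric space, some point is brought back arbitrarily close to itself by all of them at the same time. This result is known as the multiple Birkhoff recurrence theorem (see also \cite{furstenberg}).

For one map, metrizability plays no role. For several maps, the proof produces the point by a Baire category argument, which depends on a countable base. In \cite{balcar-kalasek-williams}, Balcar, Kal\'a\v{s}ek and Williams extended the theorem to compact spaces whose weight is less than the cardinal $\pp$, and showed that it does not hold on all compact spaces. On the other hand, the version in which an open set returns, instead of a point, is valid for every minimal system, metrizable or not \cite{blaszczyk-plewik-turek}.

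This leads one to ask which non-metrizable spaces still satisfy the theorem. In \cite[Section 5]{hart-vanmill2}, the updated version of their list of problems on $\beta\N$ \cite{hart-vanmill}, Hart and van Mill ask whether it holds on the Cantor cube $2^{\cc}$, where $\cc$ is the cardinality of the continuum. They point out that a positive answer would provide one ultrafilter witnessing multiple recurrence for all commuting pairs of maps of the Cantor set.

Our purpose is to show that the answer is negative, even for the powers of a single minimal homeomorphism. We construct a minimal homeomorphism $T$ of $2^{\cc}$ with the following property: for every point $\xi$ and all distinct non-zero integers $a$ and $b$, there is a partition of the cube into four clopen sets such that $T^{an}\xi$ and $T^{bn}\xi$ lie in different pieces for every $n\neq0$. Together with \cite{balcar-kalasek-williams}, this shows that, under Martin's axiom, the theorem holds on $2^\kappa$ exactly when $\kappa<\cc$. We also show that this description of the threshold cannot be proved in ZFC: the theorem may fail on $2^{\omega_1}$ while $\omega_1<\cc$.

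Some related constructions should be mentioned. In the metrizable setting, Huang, Shao and Ye showed that multiply recurrent points cannot always be chosen multiply minimal \cite{huang-shao-ye}. It is also easy to destroy multiple recurrence over one point of an odometer: Rado's coloring of the integers by the last non-zero digit \cite{rado} defines a Toeplitz sequence \cite{jacobs-keane} which does this. However, the resulting extension of the odometer is not open, and repeating the procedure at every point gives a first countable space, which is very far from $2^{\cc}$. Our main task is to obtain the same effect with extensions that are open and whose fibered product is minimal. For this, we replace Rado's coloring by families of periodic colorings which are connected under recoloring one residue class at a time.

The section \ref{preliminaries} collects the facts we need about multiple recurrence, profinite integers and bundles of Cantor sets. The families of colorings are built in the section \ref{colorings}. In the section \ref{minimal}, we use them to define $T$ and we prove our main theorem. The cubes of smaller weight are treated in the section \ref{smaller}.

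\section{Preliminaries}\label{preliminaries}

\subsection{Multiple Recurrence}\label{mrecurrence}

All compact spaces in this text are non-empty and Hausdorff. For an infinite cardinal $\kappa$, the {\bf Cantor cube} $2^\kappa$ is the product of $\kappa$ copies of the discrete space $\{0,1\}$. A homeomorphism of a compact space is {\bf minimal} if all of its orbits are dense.

\begin{definition}\cite{furstenberg-weiss}\label{definitionMR}
Let $f_1,\ldots,f_k$ be commuting continuous maps of a compact space $X$ into itself. A point $\xi\in X$ is {\bf multiply recurrent} for these maps if, for every neighborhood $U$ of $\xi$, there exists $n\geq1$ such that $f_i^n(\xi)\in U$ for all $i$.
\end{definition}

We say that the {\bf multiple recurrence theorem holds on} $X$ if every finite family of commuting continuous maps of $X$ has a multiply recurrent point. Recall that the pseudo-intersection number $\pp$ satisfies $\omega_1\leq\pp\leq\cc$, and that Martin's axiom implies $\pp=\cc$.

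\begin{theorem}\cite{balcar-kalasek-williams}\label{theoremBKW}
The multiple recurrence theorem holds on every compact space of weight less than $\pp$.
\end{theorem}

We use this theorem only to complement our examples. For the standard facts about almost disjoint families, Martin's axiom and forcing which appear below, see \cite{kunen}.

\subsection{The Profinite Completion of $\Z$}\label{profinite}

We denote by $\zh$ the inverse limit of the groups $\Z/m\Z$, $m\geq1$. It is a compact group, homeomorphic to the Cantor set, which contains $\Z$ as a dense subgroup. The cosets of the subgroups $m\zh$ are clopen and form a base for its topology. Since $\zh/m\zh=\Z/m\Z$, an $m$-periodic function on $\Z\backslash m\Z$ can be evaluated at any element of $\zh\backslash m\zh$, and we do so without further comment.

By an {\bf interval} we mean a finite set of consecutive integers. Its {\bf length} is the number of its elements.

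\subsection{Cantor Bundles}\label{bundles}

Let $Z$ be a compact, metrizable and zero-dimensional space.

\begin{definition}\label{definitionbundle}
A {\bf Cantor bundle} over $Z$ is a continuous open surjection $\newf{\pi}{Y}{Z}$, where $Y$ is compact, metrizable and zero-dimensional, such that no fiber of $\pi$ has an isolated point.
\end{definition}

Every such bundle is trivial. This is a known fact from the theory of Cantor cubes (see \cite{shchepin}), and we include a proof for the convenience of the reader.

\begin{lemma}\label{lemmabundle}
If $\newf{\pi}{Y}{Z}$ is a Cantor bundle, there exists a continuous map $\newf{h}{Y}{2^\omega}$ such that $\newf{(\pi,h)}{Y}{Z\times2^\omega}$ is a homeomorphism. Consequently, for an infinite cardinal $\kappa$, the fibered product of $\kappa$ Cantor bundles over $Z$ is homeomorphic to $2^\kappa$.
\end{lemma}

\begin{proof}
Note that $\pi$ takes clopen sets to clopen sets. Call a clopen set $U\subseteq Y$ full if $\pi(U)=Z$. We first show that, given a full set $U$ and a clopen set $V$, there is a partition of $U$ into two full sets which separates any two points of $U$ that lie in the same fiber and are separated by $V$.

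For a clopen set $V'$, let $B(V')=\pi(U\cap V')\cap\pi(U\backslash V')$. Each fiber meets $U$ in at least two points, so the clopen sets $B(V')$ cover $Z$. Take a finite subcover $B(V_1),\ldots,B(V_k)$ with $V_1=V$. Over $B(V_i)\backslash\bigcup_{l<i}B(V_l)$, put in the first set the points of $U\cap V_i$ and in the second set the points of $U\backslash V_i$. This is the desired partition.

Now enumerate the clopen subsets of $Y$. Start with $U_\emptyset=Y$ and, for each binary word $\sigma$ of length $n$, split $U_\sigma$ into full sets $U_{\sigma0}$ and $U_{\sigma1}$ by using the $n$-th clopen set. Let $h(y)$ be the sequence whose initial segments $\sigma$ satisfy $y\in U_\sigma$. The map $(\pi,h)$ is continuous and, by construction, injective. It is surjective by compactness, because every $U_\sigma$ is full.

It follows that a fibered product of $\kappa$ Cantor bundles is homeomorphic to $Z\times(2^\omega)^\kappa$. Since $Z\times2^\omega$ is a Cantor set, this space is homeomorphic to $2^\kappa$.
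\end{proof}

\section{Connected Families of Periodic Colorings}\label{colorings}

In this section, $a$ and $b$ are distinct non-zero integers, $q$ is a prime which does not divide $ab(a-b)$, and $A=\{1,2,3,4\}$. Thus $a$, $b$ and $a-b$ are invertible modulo every power of $q$.

\begin{definition}\label{definitioncoloring}
Let $p\geq1$ be a power of $q$. A {\bf $p$-coloring} is a $p$-periodic map $\newf{w}{\Z\backslash p\Z}{A}$ such that
$$w(an)\neq w(bn),\quad\forall\, n\in\Z\backslash p\Z.$$
We denote the set of $p$-colorings by $C_p$. Two $p$-colorings are {\bf neighbors} if they differ on at most one residue class modulo $p$. A non-empty set $W\subseteq C_p$ is {\bf connected} if any two of its elements are joined by a finite chain of neighbors in $W$.
\end{definition}

Observe that $C_1$ has one element, the empty map. The first claim says that neighbors can be mixed without violating the defining inequality.

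\begin{claim}\label{claimneighbors}
If $u,u'\in C_p$ are neighbors, then $u(an)\neq u'(bn)$ for all $n\in\Z\backslash p\Z$.
\end{claim}

\begin{proof}
Since $an\not\equiv bn \pmod p$, the colorings $u$ and $u'$ agree at $an$ or at $bn$. In the first case, $u(an)=u'(an)\neq u'(bn)$. In the second case, $u(an)\neq u(bn)=u'(bn)$.
\end{proof}

The next claim is an instance of a familiar fact about recoloring graphs of bounded degree (see \cite{jerrum}).

\begin{claim}\label{claimrecoloring}
Let $N$ be a power of $q$. Then $C_N$ is connected. Moreover, for each $x\in\Z\backslash N\Z$, every color is taken at $x$ by some element of $C_N$, and every element of $C_N$ has a neighbor which differs from it at $x$.
\end{claim}

\begin{proof}
The elements of $C_N$ are the proper $4$-colorings of the graph on the non-zero residues modulo $N$ whose edges are the pairs $\{an,bn\}$. This graph has no loops and its degrees are at most $2$. So, it has a proper coloring and, by permuting the colors, we can prescribe the color of one vertex. Furthermore, any vertex can be recolored, since its own color and those of the adjacent vertices exclude at most three possibilities.

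To pass from $g$ to $g'$, treat the vertices one at a time. When treating $x$, first recolor the vertices adjacent to $x$ which currently have the color $g'(x)$, and then give this color to $x$. The recolored vertices have not been treated before, because $g'$ is proper. At the end, we arrive at $g'$.
\end{proof}

We now come to the inductive step of the construction. It produces colorings of a larger period in which any old coloring can be inserted at any place, and in each of which all the old colorings appear along long stretches. For integers $p,R\geq1$, let
$$N_0(p,R)=8\cdot4^pR^2(2p+3)^{4^{p+1}+1}.$$
The exact value is irrelevant, but it is important that it does not depend on $a$, $b$ and $q$.

\begin{proposition}\label{propositionstep}
Let $p$ be a power of $q$, let $W\subseteq C_p$ be connected and let $R\geq1$. If $N\geq N_0(p,R)$ is a power of $q$, then there exists a connected set $W'\subseteq C_{Np}$ such that
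\begin{enumerate}[(W1)]
\item for every $w\in W'$ and every interval $I$ of length $p$, some $u\in W$ agrees with $w$ on $I\backslash p\Z$;
\item for every $u\in W$ and every interval $I$ of length $p$, some $w\in W'$ agrees with $u$ on $I\backslash p\Z$;
\item for every $w\in W'$ and every $g\in C_N$, the map equal to $w$ on $\Z\backslash p\Z$ and to $x\longmapsto g(x/p)$ on $p\Z\backslash Np\Z$ belongs to $W'$;
\item for every $w\in W'$ and every $u\in W$, there exists an interval $J$ of length $2R$ such that $w$ and $u$ agree on $J\backslash p\Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
\ \\
{\bf Smooth maps.} Let $H$ be the graph on $\Z/N\Z$ in which we join $i$ to $i+1$ for every $i$, and the class of $\lfloor an/p\rfloor$ to the class of $\lfloor bn/p\rfloor$ for every $n\in\Z$. Prescribing $\lfloor an/p\rfloor$ modulo $N$ leaves $p$ possibilities for $an$ modulo $Np$, hence $p$ possibilities for $n$ modulo $Np$, hence at most $p$ possibilities for $\lfloor bn/p\rfloor$ modulo $N$. The same is true with $a$ and $b$ interchanged. Therefore, the degrees of $H$ are at most $2p+2$, and a ball of radius $r$ for the graph distance $d$ has at most $(2p+3)^r$ elements.

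We say that $\newf{\varphi}{\Z/N\Z}{W}$ is smooth if it takes adjacent vertices to neighbors. For a smooth map $\varphi$ and $g\in C_N$, define $w=[\varphi,g]$ by
$$w(x)=\begin{cases}\varphi(\lfloor x/p\rfloor)(x), & \text{if } x\in\Z\backslash p\Z,\\ g(x/p), & \text{if } x\in p\Z\backslash Np\Z.\end{cases}$$
This map is $Np$-periodic. The inequality $w(an)\neq w(bn)$ follows from the claim \ref{claimneighbors} when $n\notin p\Z$, and from $g\in C_N$ when $n\in p\Z\backslash Np\Z$. Hence, $[\varphi,g]\in C_{Np}$.

By a move we mean the passage from a smooth map to another smooth map obtained by replacing one of its values by a neighbor. A move changes $[\varphi,g]$ on at most one residue class modulo $Np$.

\noindent{\bf Bumps.} Let $\ell=4^p$, so that $|W|\leq\ell$, and fix $u_0\in W$. For each $u\in W$, choose a sequence $\gamma_u(0),\ldots,\gamma_u(\ell)$ in $W$ going from $u_0$ to $u$, in which consecutive terms are neighbors (repetitions are allowed). Suppose that $E_1,\ldots,E_m$ are non-empty sets of vertices at mutual distances greater than $2\ell$, and that $u_1,\ldots,u_m\in W$. Put $h_k(i)=\max\{\ell-d(i,E_k),0\}$ and
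$$\varphi(i)=\begin{cases}\gamma_{u_k}(h_k(i)), & \text{if } h_k(i)>0,\\ u_0, & \text{if } h_1(i)=\cdots=h_m(i)=0.\end{cases}$$
The supports of the functions $h_k$ are disjoint, no edge joins two of them, and each $h_k$ varies by at most $1$ along an edge. Hence, $\varphi$ is smooth. It is equal to $u_k$ on $E_k$, and we call it the map with bumps $(E_k,u_k)$.

A bump can be removed by a sequence of moves which does not touch the other bumps. Indeed, if we lower $h_k$ by $1$ at one vertex where it attains a positive maximum, the new function still varies by at most $1$ along each edge. We repeat this until $h_k$ vanishes. By reversing the process, we can add a bump over any set whose distance to the sets already present is greater than $2\ell$.

\noindent{\bf Definition of $W'$.} An arc is a set of the form $\{i+1,\ldots,i+2R\}\subseteq\Z/N\Z$. We choose two arcs $E_u$ and $E_u'$ for each $u\in W$, in such a way that these $2|W|$ arcs are at mutual distances greater than $4\ell+1$. This can be done one arc at a time. In fact, fewer than $2\ell\cdot2R(2p+3)^{4\ell+1}$ vertices are within distance $4\ell+1$ of the arcs already chosen, and each vertex belongs to $2R$ arcs. So, fewer than $N_0(p,R)$ of the $N$ arcs are excluded.

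Call a smooth map rich if, for every $u\in W$, it is constantly equal to $u$ on $E_u$ or on $E_u'$. The map $\varphi_0$ with bumps $(E_u,u)$ and $(E_u',u)$, $u\in W$, is rich. Let $\Phi$ be the set of maps which can be reached from $\varphi_0$ by moves passing only through rich maps, and define
$$W'=\{[\varphi,g] \ | \ \varphi\in\Phi, \ g\in C_N\}.$$
By the claim \ref{claimrecoloring} and the definition of $\Phi$, this set is connected.

\noindent{\bf Verification of (W1)-(W4).} The property (W3) holds by definition, and (W4) holds because the maps in $\Phi$ are rich. Let $I$ be an interval of length $p$. There exists $i$ such that $\lfloor x/p\rfloor\in\{i,i+1\}$ for all $x\in I$.

For (W1), let $w=[\varphi,g]$. The colorings $\varphi(i)$ and $\varphi(i+1)$ are neighbors, so they differ at no more than one point of $I\backslash p\Z$. At every other point of this set, both agree with $w$, and at the exceptional point one of them does. This one is the required $u$.

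For (W2), let $u\in W$ and $E=\{i,i+1\}\subseteq\Z/N\Z$. Since $E$ has diameter $1$, at most one of the chosen arcs is within distance $2\ell$ of $E$. Starting from $\varphi_0$, remove the bump over this arc, if there is one, and then add the bump $(E,u)$. All the other arcs keep their values, so every map met along the way is rich. We obtain $\varphi\in\Phi$ with $\varphi(i)=\varphi(i+1)=u$, and any $[\varphi,g]$ agrees with $u$ on $I\backslash p\Z$.
\end{proof}

\section{A Minimal Homeomorphism of $2^{\cc}$}\label{minimal}

We are going to iterate the proposition \ref{propositionstep} for many choices of $a$ and $b$, and we need a common sequence of scales to compare the outcomes. Let
$$B(R)=R^2N_0(R,R),\qquad R_0=1,\qquad R_{s+1}=3\cdot\bigl(B(R_s)!\bigr).$$
The function $B$ and the sequence $(R_s)$ are strictly increasing.

For the moment, fix $a$, $b$ and $q$ as in the previous section, and fix an infinite set $S=\{s_0<s_1<\cdots\}\subseteq\N$ such that $R_{s_0}\geq q$. We define powers $p_j\leq R_{s_j}$ of $q$ and connected sets $W_j\subseteq C_{p_j}$ as follows. Let $p_0=1$ and $W_0=C_1$. Given $p_j$ and $W_j$, let $N$ be the least power of $q$ such that $N\geq N_0(p_j,R_{s_j})$. Put $p_{j+1}=Np_j$, and let $W_{j+1}$ be given by the proposition \ref{propositionstep}, applied to $W_j$ with $R=R_{s_j}$. Since $N\leq qN_0(p_j,R_{s_j})$ and $q,p_j\leq R_{s_j}$, we have
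\begin{equation}\label{equationperiods}
\max\{3p_j,2R_{s_j}\}\leq p_{j+1}\leq B(R_{s_j})\leq R_{s_j+1}\leq R_{s_{j+1}},
\end{equation}
and the recursion can continue.

Let $t\in\zh$ and let $I$ be an interval of length $p_j$. We say that a map $\newf{y}{I}{A}$ is {\bf $j$-admissible at} $t$ if there exists $w\in W_j$ such that
$$y(x)=w(t+x)\quad\text{for all } x\in I \text{ with } t+x\notin p_j\zh.$$
This condition depends only on the class of $t$ modulo $p_j$, and it imposes nothing at the unique $x\in I$ for which $t+x\in p_j\zh$. Let $Y_t$ be the set of all $y\in A^{\Z}$ such that, for every $j$, the restriction of $y$ to each interval of length $p_j$ is $j$-admissible at $t$. Define
$$Y=\{(t,y)\in\zh\times A^{\Z} \ | \ y\in Y_t\}.$$
Being an intersection of clopen sets, $Y$ is compact. If $\sigma$ is the shift, given by $(\sigma y)(x)=y(x+1)$, then $\sigma(Y_t)=Y_{t+1}$.

\begin{claim}\label{claimextension}
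Every map which is $j$-admissible at $t$ extends to an element of $Y_t$.
\end{claim}

\begin{proof}
Let $\newf{y}{I}{A}$ be $j$-admissible at $t$, by means of $u\in W_j$, and let $I'\supseteq I$ be an interval of length $p_{j+1}$. We first extend $y$ to a $(j+1)$-admissible map on $I'$. For this, we can replace $t$ by an integer in its class modulo $p_{j+1}$.

Let $x_0$ be the point of $I$ such that $t+x_0\in p_j\Z$, and let $x_1$ be the point of $I'$ such that $t+x_1\in p_{j+1}\Z$. By (W2), some $w\in W_{j+1}$ agrees with $u$ on $(t+I)\backslash p_j\Z$. If $x_0\neq x_1$, then (W3) and the claim \ref{claimrecoloring} allow us to suppose also that $w(t+x_0)=y(x_0)$. Put $y'(x)=w(t+x)$ for $x\in I'\backslash\{x_1\}$ and $y'(x_1)=y(x_0)$. Since $x_1\in I$ only when $x_1=x_0$, the map $y'$ extends $y$. It is clearly $(j+1)$-admissible at $t$.

Repeating this along an increasing sequence of intervals whose union is $\Z$, we get an element of $A^{\Z}$. By (W1), the restriction of an $(i+1)$-admissible map to an interval of length $p_i$ is $i$-admissible. As every interval is contained in all but finitely many terms of our sequence, this element belongs to $Y_t$.
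\end{proof}

\begin{proposition}\label{propositionbundle}
The projection of $Y$ onto $\zh$ is a Cantor bundle.
\end{proposition}

\begin{proof}
Any map on an interval of length $1$ is $0$-admissible, so every $Y_t$ is non-empty by the claim \ref{claimextension}. The sets
$$\{(t,y)\in Y \ | \ t\in U, \ y|_I=P\},$$
where $U\subseteq\zh$ is open, $I$ has length $p_j$ for some $j$ and $P\in A^I$, form a base for $Y$. By the same claim, the projection of this set consists of the points $t\in U$ at which $P$ is $j$-admissible, and it is therefore open.

It remains to show that $Y_t$ has no isolated points. Let $y\in Y_t$, let $I$ be an interval of length $p_j$ and let $I'\supseteq I$ have length $p_{j+1}$. By (\ref{equationperiods}), there are at least three points $x\in I'$ such that $t+x\in p_j\zh$. Only one of them is in $I$, and only one satisfies $t+x\in p_{j+1}\zh$. Choose another one. By (W3) and the claim \ref{claimrecoloring}, we can change $y|_{I'}$ at this point alone and keep it $(j+1)$-admissible. The claim \ref{claimextension} then gives an element of $Y_t$, different from $y$, which agrees with $y$ on $I$.
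\end{proof}

The next two claims describe the dynamics on $Y$. The first one will exclude multiple recurrence, and the second one will give minimality.

\begin{claim}\label{claimzerofiber}
If $y\in Y_0$, then $y(an)\neq y(bn)$ for every integer $n\neq0$.
\end{claim}

\begin{proof}
For large $j$, we have $n\notin p_j\Z$, and some interval of length $p_j$ contains $an$ and $bn$. Hence, there exists $w\in W_j$ such that $y(an)=w(an)\neq w(bn)=y(bn)$.
\end{proof}

\begin{claim}\label{claimruns}
Let $y\in Y_t$, $u\in W_j$ and $s=s_j$. Every interval of length $R_{s+1}$ contains an interval $J$ of length $R_s$ such that $y(x)=u(t+x)$ for all $x\in J$ with $t+x\notin p_j\zh$.
\end{claim}

\begin{proof}
By (\ref{equationperiods}), the given interval contains an interval $I$ of length $p_{j+1}$. Let $w\in W_{j+1}$ witness that $y|_I$ is $(j+1)$-admissible. Consider the set of all $x\in\Z$ such that $t+x\in p_j\zh$ or $w(t+x)=u(t+x)$. It is $p_{j+1}$-periodic and, by (W4), it contains an interval of length $2R_s\leq p_{j+1}$. The representatives in $I$ of the elements of this interval, modulo $p_{j+1}$, form at most two intervals. One of them has length at least $R_s$, and we take $J$ inside it.
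\end{proof}

Now we let the parameters vary. Let $\Lambda$ be the set of all triples $\lambda=(a,b,z)$, where $a$ and $b$ are distinct non-zero integers and $z\in\zh$. We write $z_\lambda$ for the last component. Since $\Lambda$ has cardinality $\cc$, there exists a family $(S_\lambda)_{\lambda\in\Lambda}$ of infinite subsets of $\N$ any two of which have finite intersection. For $\lambda=(a,b,z)$, choose a prime $q_\lambda$ not dividing $ab(a-b)$. After deleting finitely many elements of $S_\lambda$, we can suppose that $R_s\geq q_\lambda$ for all $s\in S_\lambda$. Denote by $p_j^\lambda$, $W_j^\lambda$ and $Y_t^\lambda$ the objects constructed above from $a$, $b$, $q_\lambda$ and $S_\lambda$. Define
$$X=\left\{(t,(y_\lambda)_\lambda)\in\zh\times(A^{\Z})^\Lambda \ \bigl| \ y_\lambda\in Y^\lambda_{t-z_\lambda}, \ \forall\,\lambda\in\Lambda\right\}$$
and
$$T(t,(y_\lambda)_\lambda)=(t+1,(\sigma y_\lambda)_\lambda).$$
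The map $T$ is a homeomorphism of $X$. By the proposition \ref{propositionbundle}, $X$ is a fibered product of $\cc$ Cantor bundles over $\zh$, each one composed with a translation of the base. Hence, by the lemma \ref{lemmabundle}, $X$ is homeomorphic to $2^{\cc}$.

\begin{proposition}\label{propositionminimal}
The homeomorphism $T$ is minimal.
\end{proposition}

\begin{proof}
Let $O$ be a non-empty basic open subset of $X$. It is defined by prescribing the class of $t$ modulo some $Q\geq1$, and by conditions $y_{\lambda_i}|_{[-L,L]}=P_i$ for finitely many distinct indices $\lambda_1,\ldots,\lambda_k$. To simplify the notation, we write $i$ in place of $\lambda_i$. We will show that every orbit meets $O$.

\noindent{\bf Step 1.} By the proposition \ref{propositionbundle}, the projection of $O$ to $\zh$ is a non-empty open set. For each $i$ and each $x\in[-L,L]$, the set of all $t$ such that $t-z_i+x\in\bigcap_m q_i^m\zh$ is a coset of a closed subgroup of infinite index, hence it is nowhere dense. Fix $t$ in the projection of $O$ and outside these finitely many sets. Then, for all large $j$, we have $p^i_j\geq2L+1$ and $t-z_i+x\notin p^i_j\zh$ for $|x|\leq L$. Since $P_i$ is the restriction of an element of $Y^i_{t-z_i}$, for each such $j$ there exists $u\in W^i_j$ with $P_i(x)=u(t-z_i+x)$ for $|x|\leq L$.

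\noindent{\bf Step 2.} Given $r\in\N$, let $D=B(R_r)!$, let $j_i$ be the number of elements of $S_i$ which are at most $r$, and let $r_i$ be the least element of $S_i$ greater than $r$. Thus $r_i$ is the term of index $j_i$ in the increasing enumeration of $S_i$. Take $r$ so large that $Q$ divides $D$, that $L\leq D$, that the numbers $r_1,\ldots,r_k$ are distinct, and that each $j_i$ is positive and large in the sense of the first step. The third requirement can be met because the sets $S_i$ have finite pairwise intersections. Write $m_i=p^i_{j_i}$ and choose $u_i\in W^i_{j_i}$ such that
\begin{equation}\label{equationtarget}
t-z_i+x\notin m_i\zh\quad\text{and}\quad P_i(x)=u_i(t-z_i+x),\qquad\text{for } |x|\leq L.
\end{equation}
By (\ref{equationperiods}), $m_i\leq B(R_r)$, so $m_i$ divides $D$. Furthermore, $R_{r_i}\geq R_{r+1}=3D$. After renumbering, we can suppose that $r_1>r_2>\cdots>r_k$.

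\noindent{\bf Step 3.} Let $\xi'=(t',(y'_\lambda)_\lambda)$ be any point of $X$. Since $R_{r_i}\geq R_{r_{i+1}+1}$ for $i<k$, successive applications of the claim \ref{claimruns} give intervals $J_1\supseteq J_2\supseteq\cdots\supseteq J_k$ such that $J_i$ has length $R_{r_i}$ and
$$y'_i(x)=u_i(t'-z_i+x)\quad\text{for all } x\in J_i \text{ with } t'-z_i+x\notin m_i\zh.$$
The length of $J_k$ is at least $3D$ and $L\leq D$. So, there exists an integer $n$ such that $t'+n\equiv t$ modulo $D$ and $[n-L,n+L]\subseteq J_k$. Since $m_i$ divides $D$, it follows from (\ref{equationtarget}) that
$$(\sigma^ny'_i)(x)=u_i(t'+n-z_i+x)=u_i(t-z_i+x)=P_i(x),$$
for all $i$ and all $|x|\leq L$. As $Q$ also divides $D$, we conclude that $T^n\xi'\in O$.
\end{proof}

We can now state our main result.

\begin{theorem}\label{theoremmain}
There exists a minimal homeomorphism $T$ of $2^{\cc}$ with the following property. For every $\xi\in2^{\cc}$ and all distinct non-zero integers $a$ and $b$, there exists a continuous map $\newf{c}{2^{\cc}}{\{1,2,3,4\}}$ such that
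$$c(T^{an}\xi)\neq c(T^{bn}\xi),\quad\forall\,n\in\Z\backslash\{0\}.$$
In particular, $T^a$ and $T^b$ have no multiply recurrent point.
\end{theorem}

\begin{proof}
Identify $2^{\cc}$ with $X$. By the proposition \ref{propositionminimal}, $T$ is minimal. Given $\xi=(t,(y_\lambda)_\lambda)$, $a$ and $b$, consider the index $\mu=(a,b,t)$. We have $y_\mu\in Y^\mu_0$. Let $c$ be the map which assigns to each point of $X$ the value at $0$ of its $\mu$-th component. Then $c(T^m\xi)=y_\mu(m)$ for all $m\in\Z$, and the inequality follows from the claim \ref{claimzerofiber}. Finally, the neighborhood $c^{-1}(c(\xi))$ of $\xi$ never contains both $T^{an}\xi$ and $T^{bn}\xi$ with $n\geq1$.
\end{proof}

The restrictions on $a$ and $b$ are necessary, since a single continuous map of a compact space always has a recurrent point.

\begin{corollary}\label{corollarycubes}
The multiple recurrence theorem fails on $2^\kappa$ for every $\kappa\geq\cc$. If $\pp=\cc$, in particular under Martin's axiom, it holds on $2^\kappa$ if, and only if, $\kappa<\cc$.
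\end{corollary}

\begin{proof}
For $\kappa\geq\cc$, write $2^\kappa=2^{\cc}\times2^\kappa$ and consider $T\times\mathrm{id}$ and its square. The second statement follows from the first one and the theorem \ref{theoremBKW}.
\end{proof}

\section{Cantor Cubes of Smaller Weight}\label{smaller}

In the previous section, each factor of the fibered product takes care of one point of $\zh$. If we give up minimality and use two unrelated homeomorphisms, one factor can take care of a much larger set. We say that $K\subseteq\zh$ is a {\bf partial transversal} if $K\cap(K+n)=\emptyset$ for every integer $n\neq0$.

\begin{proposition}\label{propositiontransversals}
Let $\kappa$ be an infinite cardinal. If $\zh$ is the union of $\kappa$ closed partial transversals, then there exist two commuting homeomorphisms of $2^\kappa$ without multiply recurrent points.
\end{proposition}

\begin{proof}
Let $G=\zh\times\zh$ and fix an ultrametric inducing the topology of $\zh$. Let $K_1$ and $K_2$ be non-empty closed partial transversals and put $K=K_1\times K_2$. This set meets each coset of the dense subgroup $\Z^2$ at most once, so it is not open. Therefore, $G\backslash K$ is a disjoint union of infinitely many non-empty clopen sets $L_0,L_1,\ldots$. Define $\newf{e}{G\backslash K}{\{1,2\}}$ by
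$$e(t_1,t_2)=\begin{cases}1, & \text{if } \dist(t_1,K_1)<\dist(t_2,K_2),\\ 2, & \text{otherwise.}\end{cases}$$
The function $\dist(\cdot,K_i)$ is continuous, and it is locally constant outside $K_i$. Hence, $e$ is locally constant.

Given $(t,y)\in G\times\{1,2\}^{\Z^2}$, we say that $m\in\Z^2$ is a defect of rank $j$ if $t+m\in L_j$ and $y(m)\neq e(t+m)$. For fixed $m$ and $j$, this is a clopen condition. Let $Y^K$ be the set of pairs which have at most one defect of each rank. It is closed and invariant under the action of $\Z^2$ given by $m\cdot(t,y)=(t+m,y(\cdot+m))$.

We claim that the projection of $Y^K$ to $G$ is a Cantor bundle. It is surjective, because over each point there is a pair without defects. Let $(t,y)\in Y^K$ and let $F\subseteq\Z^2$ be finite. Take $t'$ so close to $t$ that the following conditions hold. For each $m\in F$ with $t+m\notin K$, the points $t+m$ and $t'+m$ belong to the same $L_j$ and have the same image under $e$. For the point $m\in F$ with $t+m\in K$, if there is one, $t'+m$ belongs to none of the sets $L_j$ which meet $t+F$. Let $y'$ be equal to $y$ on $F$, and define it outside $F$ so that $(t',y')$ has no defect there. Then $(t',y')\in Y^K$, which shows that the projection is open. Next, choose $j$ such that $L_j$ does not meet $t+F$, and choose $m\in\Z^2$ with $t+m\in L_j$. If $(t,y)$ has a defect of rank $j$, correct it; otherwise, create one at $m$. We obtain another point of the same fiber which agrees with $y$ on $F$. This proves the claim.

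Now form the fibered product over $G$ of the spaces $Y^K$, where $K_1$ and $K_2$ run through the given cover (we can suppose that its members are non-empty). By the lemma \ref{lemmabundle}, this product is homeomorphic to $2^\kappa$. Let $f$ and $g$ be the homeomorphisms given by the actions of $(1,0)$ and $(0,1)$, and suppose that they have a multiply recurrent point. Its base point $t$ belongs to one of the sets $K=K_1\times K_2$, and its component $(t,y)\in Y^K$ is multiply recurrent too.

This component has no defects. Indeed, if $m$ were a defect of rank $j$, then recurrence under $f$ would give $n\geq1$ such that $m+(n,0)$ is another one. Since $K_1$ and $K_2$ are partial transversals, it follows that
$$y(n,0)=e(t_1+n,t_2)=2\quad\text{and}\quad y(0,n)=e(t_1,t_2+n)=1,$$
for all $n\geq1$. These two values cannot both be equal to $y(0,0)$, which contradicts multiple recurrence.
\end{proof}

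Covers of size $\omega_1$ can coexist with a large continuum. The forcing argument below is of the kind used by Geschke in \cite{geschke} to cover a Polish space by few independent sets of a graph.

\begin{proposition}\label{propositionforcing}
It is consistent with ZFC that $\omega_1<\cc$ and $\zh$ is the union of $\omega_1$ closed partial transversals.
\end{proposition}

\begin{proof}
Let $\mathbb{P}$ be the set of finite sequences $((F_i,U_i))_{i<k}$, where $F_i$ is a finite partial transversal and $U_i\supseteq F_i$ is a clopen subset of $\zh$. A condition is strengthened by enlarging the sets $F_i$, shrinking the sets $U_i$ and appending new terms.

This forcing satisfies the countable chain condition. Indeed, given uncountably many conditions, we can suppose that they have the same $k$ and the same sets $U_i$, and that the finite sets $F=\bigcup_i\{i\}\times F_i$ form a $\Delta$-system with root $F_*$. Two of them, corresponding to $F$ and $F'$, are compatible unless there exist $(i,z)\in F\backslash F_*$ and $(i,z')\in F'\backslash F_*$ such that $z-z'\in\Z$. For a fixed $F$, there are only countably many such pairs $(i,z')$, and each one belongs to at most one of the sets $F'\backslash F_*$. So, two of the conditions are compatible.

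In a generic extension, let $K_i$ be the intersection of the clopen sets $U_i$ which occur in the generic filter. For each $i$ and each integer $n\neq0$, the conditions with $U_i\cap(U_i+n)=\emptyset$ are dense. Hence, $K_i$ is a closed partial transversal, and it remains so when reinterpreted in any further extension. For each $z\in\zh$ in the ground model, the conditions in which $z$ belongs to some $F_i$ are dense too. Hence, the sets $K_i$ cover the points of the ground model.

Start with a model of $\omega_1<\cc$ and iterate $\mathbb{P}$ with finite supports $\omega_1$ times. Cardinals are preserved, and every element of $\zh$ in the final model appears at an intermediate stage. Therefore, it belongs to one of the countably many partial transversals added at the next stage.
\end{proof}

\begin{theorem}\label{theoremindependence}
The statement that the multiple recurrence theorem holds on $2^{\omega_1}$ is independent of $\mathrm{ZFC}+(\omega_1<\cc)$.
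\end{theorem}

\begin{proof}
Under Martin's axiom and $\omega_1<\cc$, the statement is true by the theorem \ref{theoremBKW}. In the model of the proposition \ref{propositionforcing}, it is false by the proposition \ref{propositiontransversals}.
\end{proof}

In particular, the cardinal $\pp$ in the theorem of Balcar, Kal\'a\v{s}ek and Williams cannot be replaced by $\cc$ in ZFC, even for Cantor cubes. Finally, we observe that the argument of Hart and van Mill mentioned in the introduction applies the recurrence theorem only to a direct product of metrizable systems. Our examples are fibered products, so they do not decide the question in \cite{hart-vanmill2} about a single ultrafilter.

\end{document}
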